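\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title{Tingley's problem for non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46B04; 46B20}
\keywords{Tingley's problem, Mazur--Ulam theorem, boundary rigidity, maximum principle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\IR}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\begin{abstract}
We study surjective isometries between the boundaries of bounded domains in
real Banach spaces, with no convexity assumption. We prove that such an
isometry is affine whenever it extends to the interior with an error of at most
$c$ times the distance to the boundary. Here $c>0$ is a universal constant, and
the spaces and the domains are arbitrary. It follows that the boundary of every
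bounded domain in a uniformly smooth space is rigid under small perturbations of
the embedding and of the norm. We also prove, with no smallness assumption, that
an isometry from the boundary of a uniformly smooth symmetric neighborhood of the
origin in a strictly convex space onto the boundary of any other bounded
symmetric neighborhood of the origin is linear.
\end{abstract}
\maketitle

\section{Introduction}
A surjective isometry between real normed spaces is affine by the theorem of
S.~Mazur and S.~Ulam (\cite{mu}), and so is one between connected open sets by
that of P.~Mankiewicz (\cite{mankiewicz}). D.~Tingley (\cite{tingley}) asked
whether it is enough to have the isometry on the unit sphere. Among many partial
answers, we mention those of M.~Mori and N.~Ozawa for unital
$\mathrm{C}^*$-algebras (\cite{mo}) and of T.~Banakh for planes (\cite{banakh}).
A positive solution in general has recently appeared in \cite{openai}.

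Mankiewicz's theorem does not care about the shape of the open set, and one is
led to ask the same of its boundary version. Let $U\subset X$ and $V\subset Y$
be bounded domains (non-empty connected open sets) in Banach spaces.
\emph{Is every surjective isometry $T\colon\partial U\to\partial V$ the
restriction of an affine isometry from $X$ onto $Y$?}
J.~Nakamura and R.~Tanaka (\cite{nt}) have shown this for finite-dimensional
convex bodies. Apart from the elementary case where both spaces are Hilbert
spaces, we know of no result on non-convex domains of infinite dimension.

For $p\in X$ and $q\in Y$, we define the \emph{defect}
\[
\delta(p,q):=\sup_{x\in\partial U}\bigl|\,\|Tx-q\|-\|x-p\|\,\bigr|.
\]
It vanishes if and only if $T$ remains an isometry when $p$ is sent to $q$.
Our main theorem applies to all domains and all norms.

\begin{thm}\label{thm:gap}
There is a universal constant $c>0$ with the following property. Let $U\subset X$
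and $V\subset Y$ be bounded domains in real Banach spaces and
$T\colon\partial U\to\partial V$ be a surjective isometry. Assume that for every
$p\in U$ there is $q\in V$ such that
\[
\delta(p,q)\le c\,\dist(p,\partial U).
\]
Then $T$ extends to an affine isometry from $X$ onto $Y$.
\end{thm}

No regularity of the boundaries, or of the dependence of $q$ on $p$, is required.
If $c$ is replaced by any number greater than $1$, then the assumption is
satisfied by every $T$: take $q$ close to the image of an almost nearest boundary
point of $p$. So the theorem reduces the above question to improving a trivial
estimate by a fixed factor. In the following situation the improvement is easy
to obtain.

\begin{cor}\label{cor:local}
For every uniformly smooth Banach space $X$, there is $\ve>0$ with the following
property. Let $R\colon X\to Y$ be a linear isomorphism such that
$(1-\ve)\|x\|\le\|Rx\|\le(1+\ve)\|x\|$ for all $x$, and $F\colon X\to Y$ be a map
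such that $F-R$ is $\ve$-Lipschitz. If $F$ is isometric on the boundary of some
bounded domain, then it agrees there with an affine isometry from $X$ onto $Y$.
\end{cor}

Our second theorem is not perturbative. We say a bounded open set $U\subset X$ is
\emph{uniformly smooth} if for every $\ve>0$ there is $\rho>0$ such that each
$a\in\partial U$ admits a norm-one $n\in X^*$ for which
\[
n(h)<-\ve\|h\|\ \Rightarrow\ a+h\in U
\quad\mbox{and}\quad
n(h)>\ve\|h\|\ \Rightarrow\ a+h\notin U
\]
whenever $\|h\|<\rho$. An example is a bounded set $\{f<0\}$, where $f$ has a
uniformly continuous derivative whose norm is bounded away from zero on $\{f=0\}$.

\begin{thm}\label{thm:sym}
Let $U$ be a uniformly smooth bounded open set in a strictly convex Banach space
$X$, let $V$ be any bounded open set in any Banach space $Y$, and let
$T\colon\partial U\to\partial V$ be a surjective isometry.
\begin{enumerate}
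\item If $\delta(o,o')=0$ for a single pair $(o,o')\in U\times V$, then $T$
extends to an affine isometry from $X$ onto $Y$.
\item If $0\in U=-U$ and $0\in V=-V$, then $T$ extends to a linear isometry from
$X$ onto $Y$.
\end{enumerate}
\end{thm}

We do not settle the question in full: we do not know whether the assumption on
$\delta$ can be removed from Theorem~\ref{thm:gap}.

We owe three ideas to \cite{openai}: to maximize the defect, to pass from an
extremal boundary point to the opposite end of a chord, and to compare the two
ends by similar triangles. In \cite{openai} the chords in $X$ and $Y$ are then
aligned by Darbo's fixed point theorem, and the resulting configuration is
excluded by the geometry of the unit ball. Neither step is available for a general
domain, where the opposite end of a chord does not even vary continuously. Instead,
we show by an iteration that the defect satisfies a second-order differential
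inequality (Proposition~\ref{prop:key}). The inequality holds in the viscosity
sense, and we borrow the use of touching functions and sup-convolutions from that
theory (see \cite{cil}). It involves the norms and the domains only through
lengths of chords. For Theorem~\ref{thm:gap}, we compare the defect with a weight
made from the same lengths, and this is why the shape of the domain plays no role.

\subsection*{Notation}
All spaces are nonzero real Banach spaces. We fix non-empty bounded open sets
$U\subset X$ and $V\subset Y$ and a surjective isometry
$T\colon\partial U\to\partial V$. We write $r(p):=\dist(p,\partial U)$ for $p\in X$
and $r(q):=\dist(q,\partial V)$ for $q\in Y$. Every ray that starts in $U$ meets
$\partial U$, and likewise for $V$. For $p\in U$, we denote by $\Lambda(p)$ the
closure of
\[
\{(\|x-p\|,\|z-p\|) : x,z\in\partial U,\ p\in[x,z]\}.
\]
This is a compact subset of $[r(p),\infty)^2$. For $A\geq0$ and $B\geq M\geq0$, we put
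\[
S(A,B,M):=\sqrt{(A+M)B}+\sqrt{A(B-M)}.
\]
Note that $S(A,B,M)$ dominates each of $M$, $\sqrt{AB}$, and $2\sqrt{A(B-M)}$.

\section{On the defect of a boundary isometry}
It is clear that $\delta$ is $1$-Lipschitz in each variable, that
$\delta(x,Tx)=0$ for $x\in\partial U$, and that $|r(p)-r(q)|\le\delta(p,q)$.

\begin{lem}\label{lem:basic}
For $p,p'\in X$, $q\in V$, and $q'\in Y$, one has
\[
\|q-q'\|\le\|p-p'\|+\delta(p,q)+\delta(p',q').
\]
The same holds with the roles of $U$ and $V$ exchanged.
\end{lem}
\begin{proof}
Take $x\in\partial U$ such that $q\in[q',Tx]$. Then
$\|q-q'\|=\|Tx-q'\|-\|Tx-q\|$, which is at most
$\|x-p'\|-\|x-p\|+\delta(p',q')+\delta(p,q)$.
\end{proof}

All our results rest on the next proposition. Subscripts of $G$ stand for partial
derivatives at the origin.

\begin{prop}\label{prop:key}
Let $p\in U$, $q\in V$, $\xi\in X$, and $\eta\in Y$. Let $G$ be a $C^2$ function
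near the origin of $\IR^2$ such that
\[
\delta(p+s\xi,q+t\eta)\le G(s,t)\quad\mbox{and}\quad M:=\delta(p,q)=G(0,0)>0.
\]
Then there is $(A,B)\in\Lambda(p)$ such that $B\geq M+r(q)$ and
\begin{equation}\label{eq:key}
S(A,B,M)^2\,(G_{st}^2-G_{ss}G_{tt})\le M^2G_{st}^2.
\end{equation}
\end{prop}
\begin{proof}
Suppose that \eqref{eq:key} fails everywhere on the compact set
$K:=\{(A,B)\in\Lambda(p):B\geq M+r(q)\}$. Put
$H(s,t):=G_{ss}s^2+2G_{st}st+G_{tt}t^2$. For $(A,B)\in K$, put
\[
A':=A+M,\quad B':=B-M,\quad \ell:=A+B,\quad \omega:=\sqrt{\frac{AB'}{A'B}},
\]
and consider the polynomial
\[
Q(\kappa):=A\,H(\kappa,1)+B\,H(\kappa,\omega)
=\ell G_{ss}\kappa^2+2(A+B\omega)G_{st}\kappa+(A+B\omega^2)G_{tt}.
\]
Since $A+B\omega^2=A\ell/A'$ and $A'B-AB'=M\ell$, one has
\[
1-\frac{(A+B\omega)^2}{\ell(A+B\omega^2)}
=\frac{AB(1-\omega)^2}{\ell(A+B\omega^2)}
=\frac{(\sqrt{A'B}-\sqrt{AB'})^2}{\ell^2}=\frac{M^2}{S(A,B,M)^2}.
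\]
Thus the failure of \eqref{eq:key} means that $Q$ has positive discriminant, and so
$Q$ takes a negative value. By compactness, there is $\ve>0$ such that every
$(A,B)\in K$ admits $\kappa\in\IR$ with $Q(\kappa)<-\ve$.

In what follows, limits are taken along a fixed free ultrafilter. We call a
sequence $(x_n)_n$ in $\partial U$ \emph{extremal} if
$\lim(\|Tx_n-q\|-\|x_n-p\|)=M$. To such a sequence we associate
\[
w_n:=\frac{Tx_n-q}{\|Tx_n-q\|}\quad\mbox{and}\quad N(\sigma):=\lim\|w_n-\sigma\eta\|.
\]
We call $g\in\IR$ \emph{admissible} if for some extremal sequence one has
\begin{equation}\label{eq:jet}
N(\sigma)\le1+G_t\sigma+\tfrac12g\sigma^2+o(\sigma^2)\quad(\sigma\to0).
\end{equation}
Admissible numbers exist. Indeed, for any extremal sequence,
$a:=\lim\|Tx_n-q\|>0$ satisfies $aN(t/a)\le a-M+G(0,t)$, and so $aG_{tt}$ is
admissible. Every admissible number is non-negative, because
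$N(\sigma)+N(-\sigma)\geq2$. We will reach a contradiction by showing that
$g-\ve$ is admissible whenever $g$ is.

Let $(x_n)_n$ be an extremal sequence which satisfies \eqref{eq:jet}. Take
$z_n\in\partial U$ such that $Tz_n=q-B_n'w_n$ with $B_n'\geq r(q)$, and write
$z_n=p-B_nv_n$ with $B_n>0$ and $\|v_n\|=1$. Then take $A_n>0$ such that
$\tilde x_n:=p+A_nv_n\in\partial U$. Let $A$, $B$, and $B'$ denote the limits of
$A_n$, $B_n$, and $B_n'$. Since
\[
B_n'+M\geq B_n\geq\|x_n-z_n\|-\|x_n-p\|=B_n'+\|Tx_n-q\|-\|x_n-p\|,
\]
one has $B'=B-M$ and $(A,B)\in K$. Since
\[
A_n+M\geq\|T\tilde x_n-q\|\geq\|\tilde x_n-z_n\|-B_n'=A_n+B_n-B_n',
\]
one has $\lim\|T\tilde x_n-q\|=A+M=A'$. So $(\tilde x_n)_n$ is again extremal.
Let $\tilde N$ be the function associated to it and put
$N_0(\sigma):=\lim\|v_n-\sigma\xi\|$. By testing the assumption on $G$ with
$\tilde x_n$ and with $z_n$, one obtains
\begin{align*}
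A'\tilde N(t/A')&\le A\,N_0(s/A)+G(s,t),\\
B\,N_0(s_1/B)&\le B'N(t_1/B')+G(-s_1,-t_1)
\end{align*}
for all small $s,t,s_1,t_1$. Choose $\kappa$ with $Q(\kappa)<-\ve$ and set
$s=\kappa t$ and $(s_1,t_1)=\frac BA(\kappa t,\omega t)$. Then $s/A=s_1/B$, so that
$N_0$ can be eliminated. By \eqref{eq:jet} and Taylor's formula,
\begin{align*}
A'\tilde N(t/A')
&\le\frac AB\Bigl(B-G_ss_1+\frac{g\,t_1^2}{2B'}+\frac{H(s_1,t_1)}2\Bigr)\\
&\qquad+M+G_ss+G_tt+\frac{H(s,t)}2+o(t^2)\\
&=A'+G_tt+\frac{t^2}2\Bigl(\frac g{A'}+\frac{Q(\kappa)}A\Bigr)+o(t^2).
\end{align*}
Hence $g+\frac{A'}AQ(\kappa)$ is admissible, and so is the larger number $g-\ve$.
\end{proof}

We will use only one kind of function $G$. Let $\psi$ be a positive $C^2$ function,
let $\ve>0$, and put $G(s,t):=(\psi(s)^2+(t-s)^2/\ve)^{1/2}$. The Hessian of $G$ at
$(s,t)$ is the quadratic form
\[
(\sigma,\tau)\mapsto
\frac{\bigl(\psi\tau-(\psi+(t-s)\psi')\sigma\bigr)^2}{\ve G^3}+\frac{\psi\psi''}G\sigma^2,
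\]
where $\psi$ and its derivatives are evaluated at $s$. Therefore, if the point of
contact is $(s,t)$ instead of the origin, then \eqref{eq:key} reads
\begin{equation}\label{eq:contact}
-\ve\,S(A,B,M)^2\,\psi(s)\psi''(s)\le\bigl(\psi(s)+(t-s)\psi'(s)\bigr)^2.
\end{equation}
If $\psi(s)$ is replaced by $\psi(t)$ in the definition of $G$, then \eqref{eq:key}
is the same inequality with $s$ and $t$ exchanged.

\begin{lem}\label{lem:segment}
Let $(p_s)_{s\in[0,L]}$ and $(q_t)_{t\in[0,L]}$ be line segments in $X$ and $Y$,
parametrized with unit speed, which lie in $U$ and $V$ except possibly for their
end points. Assume that $\delta(p_s,q_s)$ vanishes for $s=0,L$, but not for all $s$.
Let $\vp$ be a positive $C^2$ function on $(0,L)$ such that $s(L-s)/\vp(s)^2\to0$ at
both ends. Then there are $s,t\in(0,L)$, $M>|t-s|$, and $(A,B)\in\Lambda(p_s)$ such
that $B\geq M+r(q_t)$ and
\[
-S(A,B,M)^2\,\frac{\vp''(s)}{\vp(s)}\le\Bigl(1+(t-s)\frac{\vp'(s)}{\vp(s)}\Bigr)^2.
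\]
\end{lem}
\begin{proof}
Since $\delta(p_s,q_t)\le\min\{s+t,\,2L-s-t\}$, one has
\[
E(s,t):=\delta(p_s,q_t)^2-(t-s)^2\le4\min\{st,\,(L-s)(L-t)\}\le4s(L-s).
\]
Hence $E(s,t)/\vp(s)^2$ attains a positive maximum $\mu^2$ at a point of $(0,L)^2$.
Apply Proposition~\ref{prop:key} there, in the form \eqref{eq:contact} with
$\psi=\mu\vp$ and $\ve=1$.
\end{proof}

\begin{lem}\label{lem:affine}
Let $W\subset U$ be a non-empty connected open set and $F\colon W\to V$ be a map such
that $\delta(p,F(p))=0$ for all $p\in W$. Then $F$ extends to an affine isometry from
$X$ onto $Y$. If $W=U$, then this isometry extends $T$.
\end{lem}
\begin{proof}
The map $F$ is isometric by Lemma~\ref{lem:basic}. Let $[p,p']\subset W$ be a segment
of length $L\le r(p)/10$. As $r(F(p))=r(p)$, the segments $[p,p']$ and
$[F(p),F(p')]$ lie in $U$ and $V$, at distance at least $9L$ from the boundaries.
For $w:=s(L-s)$ and $\vp:=w^{1/4}$, one has
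\[
-\frac{\vp''}\vp=\frac{3L^2-4w}{16w^2}\geq\frac{L^2}{8w^2}
\quad\mbox{and}\quad
\Bigl|1+(t-s)\frac{\vp'}\vp\Bigr|\le\frac{L^2}{2w}.
\]
So the conclusion of Lemma~\ref{lem:segment} would give $S(A,B,M)^2\le2L^2$, whereas
$S(A,B,M)\geq18L$. Thus $\delta$ vanishes along the two segments, and $F$ is affine
on $[p,p']$ by Lemma~\ref{lem:basic}. Since $W$ is connected, $F$ is the restriction
of an affine isometric embedding, still denoted by $F$.

Suppose that the closed affine subspace $F(X)$ is proper. Fix a closed ball in $W$
with center $o$ and radius $\rho>0$. For any $\ve>0$, Riesz's lemma provides a ray
from $F(o)$, and hence a point $Tx\in\partial V$ on it, such that
$\dist(Tx,F(X))\geq(1-\ve)\|Tx-F(o)\|$. Let $p\in[o,x]$ be the point with
$\|p-o\|=\rho$. Then
\[
\|x-o\|-\rho=\|Tx-F(p)\|\geq(1-\ve)\|x-o\|,
\]
and so $\rho\le\ve\diam U$. This is absurd for small $\ve$.
For the last assertion, let $p\to x$ in $\|Tx-F(p)\|=\|x-p\|$.
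\end{proof}

\section{The case of the unit sphere}
To show how the method works, we first recover the theorem of \cite{openai}.
Only the proof is new here, and it serves as a model for the next section.

\begin{lem}\label{lem:S}
If $A\geq s\geq0$, $B-M\geq t\geq0$, and $M\geq|t-s|$, then
$S(A,B,M)\geq s+t+\frac25|t-s|$.
\end{lem}
\begin{proof}
Put $d:=|t-s|$. Then $S(A,B,M)\geq\sqrt{(s+d)(t+d)}+\sqrt{st}$. As this bound is
symmetric, we may assume $s\geq t$. Then $(s+d)(t+d)=s^2+sd\geq(s+\frac25d)^2$ and
$\sqrt{st}\geq t$.
\end{proof}

\begin{proof}[Proof that $T$ is linear when $U$ and $V$ are the open unit balls]
Let $a\in\partial U$ and put $p_s:=(1-s)a$ and $q_t:=(1-t)Ta$, so that $r(p_s)=s$ and
$r(q_t)=t$. Put $h:=3-\log s$ and $\vp:=\sqrt{sh}$. Then
\[
\frac{\vp'}\vp=\frac{h-1}{2sh}\quad\mbox{and}\quad
-\frac{\vp''}\vp=\frac{h^2+1}{4s^2h^2}.
\]
If $\delta(p_s,q_s)\neq0$ for some $s$, then Lemma~\ref{lem:segment} gives
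\[
S(A,B,M)\le\frac{|(s+t)h-(t-s)|}{\sqrt{h^2+1}}<s+t+\frac13|t-s|,
\]
contrary to Lemma~\ref{lem:S}. Hence Lemma~\ref{lem:affine} applies to the radial
extension of $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sym}}
The above proof applies to the segment from an interior point to a nearest boundary
point, but it leaves almost no room for perturbation. Smoothness of $U$ will make room.

\begin{lem}\label{lem:flat}
Let $U$ be uniformly smooth and $o\in U$ be such that $r(o)=1$. For every $K\geq1$,
there is $\sigma(K)\in(0,1)$ with the following property. Let $a\in\partial U$ satisfy
$\|a-o\|<1+\sigma(K)$ and put $y:=(a-o)/\|a-o\|$. Then for $0<s\le\sigma(K)$, one has
$a-sy\in U$, $a+sy\notin\overline U$, and $AB\geq K^2s^2$ for all
$(A,B)\in\Lambda(a-sy)$.
\end{lem}
\begin{proof}
Let $\rho\le1$ and $n$ be as in the definition of uniform smoothness for
$\ve:=1/(10K)$. Put $\tau:=\rho/2$ and $\sigma(K):=\rho/(20K^2)\le\tau/10$. Take a unit
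vector $h$ with $n(h)\geq0.9$. The point $a-\tau y+0.8\tau h$ is at distance less than
$1$ from $o$, and so it belongs to $U$. Hence $n(-y+0.8h)\le1.8\ve$, which implies
$n(y)>\frac12$. The first two assertions follow.

Put $p:=a-sy$. If $x\in\partial U$ satisfies $A:=\|x-p\|\le\rho/2$, then
\[
n(x-p)=s\,n(y)+n(x-a)\geq\tfrac s2-\ve(s+A)\geq0.4s-\ve A.
\]
In particular, $r(p)\geq s/3$. Now let $p\in[x,z]$ with $x,z\in\partial U$, and put
$A:=\|x-p\|$ and $B:=\|z-p\|$. If $A,B\le\rho/2$, then
\[
0=B\,n(x-p)+A\,n(z-p)\geq0.4s(A+B)-2\ve AB,
\]
and so $\sqrt{AB}\geq0.4s/\ve\geq Ks$. Otherwise, $AB\geq\rho s/6\geq K^2s^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
(1) We may assume that $r(o)=r(o')=1$. We choose constants in the following order.
Put $s_0:=\sigma(12)/2$. Take $\theta\in[0.9,1)$ such that
$2(\theta^{-1}-\theta)\le s_0^2/10$. Put $K:=2+3/(1-\theta)$ and
$\gamma:=\min\{s_0^2/10,\ \sigma(K)/2\}$.

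Let $a\in\partial U$ be such that $\|a-o\|<1+\gamma$. By Lemma~\ref{lem:flat}, the
segment $(a,o]$ lies in $U$. The segment $(Ta,o']$ lies in $V$. Indeed, if it contained
a point $Tz\in\partial V$, then one would have $\|a-z\|+\|z-o\|=\|a-o\|$, and so
$z\in(a,o]$ by strict convexity. We claim that
\[
\delta(p_s,q_s)=0\mbox{ for all }s\in[0,1],\mbox{ where }
p_s:=a+s(o-a)\mbox{ and }q_t:=Ta+t(o'-Ta).
\]
To prove this, we divide both norms by $\|a-o\|\in[1,2]$. Then the segments have
length one, $r(p_s)\geq s-\gamma$, and $r(q_t)\geq t-\gamma$. Moreover, every
$(A,B)\in\Lambda(p_s)$ satisfies $\sqrt{AB}\geq12s$ if $s\le s_0$, and
$\sqrt{AB}\geq Ks$ if $s\le\gamma$.

Suppose the claim is false. Let $s,t,M,A,B$ be given by Lemma~\ref{lem:segment} for
$\vp:=w^{\theta^2/2}$, where $w:=s(2-s)$, and put $S:=S(A,B,M)$. One has
\begin{gather*}
-\frac{\vp''}\vp=\frac{\theta^2\bigl((2-\theta^2)(1-s)^2+w\bigr)}{w^2}\geq\frac{\theta^2}{w^2},\\
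1+(t-s)\frac{\vp'}\vp=\frac{\theta^2(s+t-st)+(1-\theta^2)w}w,
\end{gather*}
and therefore
\begin{equation}\label{eq:upper}
S\le\theta(s+t-st)+2(\theta^{-1}-\theta)s\le\theta t+2s.
\end{equation}
On the other hand, Lemma~\ref{lem:S}, applied to the positive parts of $s-\gamma$ and
$t-\gamma$, gives
\begin{equation}\label{eq:lower}
S\geq s+t+0.4|t-s|-2\gamma.
\end{equation}
These two imply
\[
0.4s^2\le st+0.4|t-s|\le2(\theta^{-1}-\theta)+2\gamma\le0.3s_0^2.
\]
Hence $s\le s_0$ and $S\geq12s$. By \eqref{eq:upper}, one has $t\geq10s$. Comparing
\eqref{eq:upper} with \eqref{eq:lower} again, one gets
$0.4t\le1.4s+2\gamma\le0.14t+2\gamma$, and so $s\le t/10\le\gamma$. Hence $S\geq Ks$, and
\eqref{eq:upper} gives $t\geq(K-2)s=3s/(1-\theta)$. But this contradicts
$t-s<M\le S\le\theta t+2s$. The claim is proved.

We return to the original norms. The set $\Omega$ of unit vectors $y$ such that
$o+\lambda y\notin\overline U$ for some $\lambda\in(0,1+\gamma)$ is open in the unit
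sphere, and it is non-empty by Lemma~\ref{lem:flat}. The claim applies to a boundary
point in each direction $y\in\Omega$. So every point $p$ of the open set
$\{o+\lambda y:y\in\Omega,\ 0<\lambda<1\}$ admits $q\in V$ with $\delta(p,q)=0$. By
Lemma~\ref{lem:affine}, there are an open ball $W\subset U$ and a surjective affine
isometry $F$ such that $\delta(p,F(p))=0$ on $W$. Let $x\in\partial U$ and put
$x':=F^{-1}(Tx)$. Then $\|x'-p\|=\|x-p\|$ for all $p\in W$. Take distinct $p,p'\in W$
such that $p'\in[p,x]$. Then $\|x'-p\|=\|x'-p'\|+\|p'-p\|$. By strict convexity, $x'$
lies on the ray from $p$ through $p'$, and so $x'=x$. Thus $F$ extends $T$.

(2) It suffices to show $\delta(0,0)=0$, because an affine isometry from $\partial U$
onto $\partial V$ must match their centers of symmetry. We use the reflection argument
of Mazur and Ulam in the form due to A.~Vogt (\cite{vogt}). For an isometry $R$ from
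$\partial U$ onto $\partial U$ or $\partial V$, put $e(R):=\sup_x(\|Rx\|-\|x\|)$ and
$\hat Rx:=R^{-1}(-Rx)$. Then $\hat R$ is an isometry from $\partial U$ onto itself such
that $\|\hat Rx-x\|=2\|Rx\|$, and so $e(\hat R)\geq2e(R)$. Since $U$ is bounded,
iteration yields $e(T)\le0$. The same applies to $T^{-1}$.
\end{proof}

\section{Approximate convexity of the defect}
For $p\in U$, put
\[
m(p):=\inf_{q\in V}\delta(p,q).
\]
We will see that a regularization of $m$ is nearly convex along lines, as long as it
is small. Fix $p\in U$ and a unit vector $\xi\in X$, and write $r:=r(p)$ and
$p_t:=p+t\xi$. For $0<\ve\le\frac12$, define
\[
\delta_\ve(t,q):=\Bigl(\max_{s\in\IR}\Bigl(\delta(p_s,q)^2-\frac{(s-t)^2}\ve\Bigr)\Bigr)^{1/2}
\quad\mbox{and}\quad m_\ve(t):=\inf_{q\in V}\delta_\ve(t,q).
\]
The function $\delta_\ve$ is continuous and increases with $\ve$, and $m_\ve(t)$ depends
only on $\ve$, $p_t$, and $\pm\xi$. Since $\delta(p_s,q)\le\delta(p_t,q)+|s-t|$, one has
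$\delta(p_t,q)\le\delta_\ve(t,q)\le(1-\ve)^{-1/2}\delta(p_t,q)$. Hence, for $|t|<r$,
\begin{equation}\label{eq:sandwich}
m(p_t)\le m_\ve(t)\le(1-\ve)^{-1/2}m(p_t).
\end{equation}

\begin{lem}\label{lem:compare}
Let $0<h\le r/100$, let $I\subset[-h,h]$ be a compact interval, and let
$\psi\colon I\to(0,h]$ be a concave $C^2$ function. Assume that $m_\ve<\psi$ at both end
points of $I$ and that $m_\ve>\psi$ somewhere in $I$. Then there are $t\in I$,
$s\in[-21h,21h]$, and $(A,B)\in\Lambda(p_s)$ such that $A,B\geq r/2$ and
\[
-4\ve\Bigl(1-\frac{60h}r\Bigr)AB\,\frac{\psi''(t)}{\psi(t)}
\le\Bigl(1+20h\frac{|\psi'(t)|}{\psi(t)}\Bigr)^2.
\]
\end{lem}
\begin{proof}
For each end point $t$ of $I$, take $q_t\in V$ such that $\delta_\ve(t,q_t)<\psi(t)$.
These two points are at distance at most $4h$ from each other by Lemma~\ref{lem:basic},
and at distance at least $r-2h$ from $\partial V$. Extend $t\mapsto q_t$ affinely to $I$.
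Then $q_t\in V$ and $\delta(p_t,q_t)\le7h$, so that $u(t):=\delta_\ve(t,q_t)\le10h$.

The function $u/\psi$ attains its maximum $\lambda>1$ at an interior point $t$ of $I$.
Let $s$ attain the maximum in the definition of $\delta_\ve(t,q_t)$. Then
\[
\delta(p_{s'},q_{t'})^2\le\lambda^2\psi(t')^2+(s'-t')^2/\ve
\]
for all $(s',t')\in\IR\times I$, with equality at $(s,t)$. The number
$M:=\delta(p_s,q_t)>0$ satisfies
\[
u(t)^2+2(s-t)^2\le M^2\le(u(t)+|s-t|)^2.
\]
Hence $|s-t|\le2u(t)\le20h$ and $M\le30h$. In particular, $p_s\in U$ and
$r(p_s)\geq r/2$. Apply Proposition~\ref{prop:key} at $(p_s,q_t)$, in the form
\eqref{eq:contact} for $\lambda\psi$ with $s$ and $t$ exchanged. The assertion follows,
since $S(A,B,M)^2\geq4A(B-M)\geq4(1-60h/r)AB$.
\end{proof}

The weight with which we compare $m$ is
\[
\Phi(\alpha,\beta):=(\alpha\beta)^{3/4}\Bigl(\frac{\alpha+\beta}2\Bigr)^{-1/2}
\qquad(\alpha,\beta>0).
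\]
The geometric mean would give $1$ in place of $\frac32$ in the next lemma, which just
fails to be enough.

\begin{lem}\label{lem:weight}
One has $\min\{\alpha,\beta\}\le\Phi(\alpha,\beta)\le\sqrt{\alpha\beta}$. The function
$\vp(t):=\Phi(\alpha+t,\beta-t)$ on $(-\alpha,\beta)$ satisfies
\[
\frac{|\vp'(t)|}{\vp(t)}\le\frac3{4\min\{\alpha+t,\beta-t\}}
\quad\mbox{and}\quad-\vp(t)\vp''(t)\geq\frac32.
\]
\end{lem}
\begin{proof}
Only the last inequality needs a proof. Put $L:=\alpha+\beta$ and
$w:=(\alpha+t)(\beta-t)$. Then $(w')^2=L^2-4w$ and $w''=-2$, and so
\[
-\vp\vp''=\frac2{L\sqrt w}\Bigl(\frac3{16}L^2+\frac34w\Bigr)\geq\frac32
\]
by the inequality of arithmetic and geometric means.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}
\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The constants implicit in $O(\,\cdot\,)$ below are universal, and we assume that $c$ is
sufficiently small in terms of them. Let $\mu$ be the supremum of
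\[
m_{1/2}(0)/\Phi(\alpha,\beta)
\]
over all $p\in U$, unit vectors $\xi$, and $\alpha,\beta>0$ such that $p-\alpha\xi$ and
$p+\beta\xi$ belong to $\partial U$. Here $m_{1/2}$ is the function associated to $p$
and $\xi$ in the previous section. By the assumption and \eqref{eq:sandwich}, one has
$m_{1/2}(0)\le\sqrt2\,c\,r(p)$, and so $\mu\le\sqrt2\,c$. By \eqref{eq:sandwich} and
Lemma~\ref{lem:weight},
\begin{equation}\label{eq:global}
m(p')\le\mu\sqrt{AB}\quad\mbox{for all }p'\in U\mbox{ and }(A,B)\in\Lambda(p').
\end{equation}

We claim that $\mu=0$. Suppose otherwise, and choose $p,\xi,\alpha,\beta$ such that
\[
m_{1/2}(0)>(1-\mu^2/10)\,e,\quad\mbox{where }
\vp_0:=\Phi(\alpha,\beta)\mbox{ and }e:=\mu\vp_0.
\]
Let $r:=r(p)$ and let $\vp$ be as in Lemma~\ref{lem:weight}. Then $e\le2cr$ and, by
\eqref{eq:sandwich},
\begin{equation}\label{eq:large}
m(p)\geq0.7e.
\end{equation}
For $|t|\le r/4$, one has $m_{1/2}(t)\le\mu\vp(t)$ by the definition of $\mu$, and
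$|\vp'(t)|/\vp(t)\le1/r$.

We first find a point very close to $p$ at which $m$ is noticeably smaller. Put $h:=2e$,
$I:=[-h,h]$, and
\[
\psi(t):=\mu\vp(t)+\frac{\mu(t^2-e^2)}{10\vp_0}.
\]
Then $\psi(\pm h)>m_{1/2}(\pm h)$ and $\psi(0)=(1-\mu^2/10)e<m_{1/2}(0)$. On $I$, one has
$\vp=(1+O(c))\vp_0$, and so
\[
\psi=(1+O(c))e,\quad\psi'=O(c),\quad\mbox{and}\quad
-\frac{\psi''}\psi\geq\frac{\frac32-\frac15-O(c)}{\vp_0^2}
\]
by Lemma~\ref{lem:weight}. Lemma~\ref{lem:compare} with $\ve=\frac12$ yields $s$ with
$|s|\le42e$ and $(A,B)\in\Lambda(p_s)$ such that $2.6\,AB\le(1+O(c))\vp_0^2$. Hence
$\sqrt{AB}\le0.63\vp_0$ and, by \eqref{eq:global},
\begin{equation}\label{eq:small}
m(p_s)\le0.63e.
\end{equation}

Next, we show that $m$ cannot drop so quickly. By \eqref{eq:large} one has $s\neq0$, and
by symmetry we may assume $s>0$. This time we put $\ve:=\frac1{50}$, $h:=10^4e$,
$I:=[s-h,s]$, and
\[
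\psi(t):=e\,g\Bigl(\frac{s-t}h\Bigr),\quad\mbox{where }g(x):=0.64+4x-2x^2.
\]
By \eqref{eq:sandwich} and \eqref{eq:small}, one has $m_\ve(s)<0.64e=\psi(s)$. Also,
\[
m_\ve(s-h)\le m_{1/2}(s-h)\le\mu\vp(s-h)=(1+O(c))e<\psi(s-h).
\]
On the other hand, $\psi(0)\le0.66e<m_\ve(0)$ by \eqref{eq:large}. On $I$, one has
$0<\psi\le h$, $-\psi''/\psi\geq h^{-2}$, and $|\psi'|/\psi\le7/h$. Thus
Lemma~\ref{lem:compare} gives
\[
0.4\,\ve\,r^2/h^2\le141^2.
\]
Since $h\le2\cdot10^4cr$, this is false for small $c$. The claim follows.

Thus $m=0$ on $U$. Let $p\in U$ and take $q_n\in V$ such that $\delta(p,q_n)\to0$. By
Lemma~\ref{lem:basic}, the sequence $(q_n)_n$ converges to a point $F(p)\in\overline V$,
which satisfies $\delta(p,F(p))=0$. Since $r(F(p))=r(p)>0$, it belongs to $V$.
Now Lemma~\ref{lem:affine} with $W=U$ completes the proof.
\end{proof}

Connectedness of $U$ was used only in the last line, but it cannot be dispensed with.
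In $\ell_\infty^2$, let $U$ be the union of the open unit balls centered at $(0,0)$ and
$(10,0)$. The map which fixes the first ball and translates the second by $(0,1)$ is
isometric on $\overline U$ and is not affine on $\partial U$.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
We may assume $c\le1$. By uniform smoothness, there is $\tau\in(0,1)$ such that
$\|v+\tau h\|+\|v-\tau h\|\le2+c\tau/4$ for all unit vectors $v,h\in X$. Put
$\ve:=c\tau/16$. By the contraction principle, $F$ is a homeomorphism from $X$ onto $Y$.
Let $U$ be a bounded domain on whose boundary $F$ is isometric, and put $V:=F(U)$ and
$T:=F|_{\partial U}$. By Theorem~\ref{thm:gap}, it suffices to show that
\[
D:=\bigl|\,\|F(x)-F(p)\|-\|x-p\|\,\bigr|\le c\,r(p)
\]
for all $p\in U$ and $x\in\partial U$. Take $z\in\partial U$ such that
$\rho:=\|z-p\|\le2r(p)$ and put $\ell:=\|x-z\|$. If $\ell\le\rho/\tau$, then
$D\le2\ve\|x-p\|\le4\ve\rho/\tau\le c\,r(p)$. Otherwise, consider the convex functions
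\[
f_1(t):=\Bigl\|\frac{x-z}\ell+t\,\frac{z-p}\rho\Bigr\|,\quad
f_2(t):=\Bigl\|\frac{F(x)-F(z)}\ell+t\,\frac{F(z)-F(p)}\rho\Bigr\|.
\]
They satisfy $|f_1-f_2|\le4\ve$ on $[-1,1]$, and $f_1(0)=f_2(0)=1$ because $T$ is an
isometry. Put $t_0:=\rho/\ell<\tau$. By convexity,
\[
\frac{1-f_i(-\tau)}\tau\le\frac{f_i(t_0)-1}{t_0}\le\frac{f_i(\tau)-1}\tau
\qquad(i=1,2),
\]
and for $i=1$ the two outer terms differ by at most $c/4$. Hence
\[
D=\rho\,\frac{|f_2(t_0)-f_1(t_0)|}{t_0}\le\rho\Bigl(\frac c4+\frac{4\ve}\tau\Bigr)
\le c\,r(p).\qedhere
\]
\end{proof}

\end{document}
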